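\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tp}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}

\title[Porous media equation]{A short proof of non-uniqueness for the incompressible porous media equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of C\'ordoba, Faraco and Gancedo that the 2-D incompressible porous media equation has infinitely many bounded weak solutions with zero initial density. Oscillations that travel with the heavier fluid keep the velocity bounded, so neither $T4$ configurations nor the computation of a hull are needed.
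\end{abstract}

\maketitle

\section{Introduction}

With the physical constants normalized to one, the density $\rho$, velocity $v$ and pressure $p$ of an incompressible fluid in a porous medium satisfy the system (IPM)
\begin{equation}\label{IPM}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad \nabla\cdot v=0,\qquad v=-\nabla p-(0,\rho),
\end{equation}
whose last equation is Darcy's law. We work in $\Omega=\Tp^2\times(0,T)$, where $\Tp^2=(\R/2\pi\mathbb{Z})^2$. A pair $(\rho,v)\in L^\infty(\Omega)$ is a weak solution with initial density $\rho_0$ if the last two equations hold in distributions for some $p\in L^2(0,T;H^1(\Tp^2))$, and
\begin{equation}\label{weak}
\int_\Omega\rho\,(\partial_t\varphi+v\cdot\nabla\varphi)\,dxdt+\int_{\Tp^2}\rho_0(x)\varphi(x,0)\,dx=0
\end{equation}
for all $\varphi\in C_c^\infty(\Tp^2\times[0,T))$.

C\'ordoba, Faraco and Gancedo \cite[Theorem 5.2]{CFG} proved that for every $T>0$ there are infinitely many nontrivial weak solutions with $\rho_0=0$. Their solutions satisfy $|\rho|=1$ a.e.\ in $\Omega$, and for every $s>0$ the $H^s$ norm of $\rho$ is unbounded as $t\to0^+$. The purpose of this note is to give a short proof of that theorem, including these two properties (Theorem~\ref{main} and Remark~\ref{irregularity}).

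The proof in \cite{CFG} adapts the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}. Its main difficulty is to find a bounded open set of states with enough room for oscillations, and this set is built from degenerate $T4$ configurations. Shvydkoy \cite{Shvydkoy} extended that construction to a class of active scalars with even symbol. Isett and Vicol \cite{IV} later obtained H\"older continuous solutions by a much longer quantitative scheme.

The simplest earlier proof that we know, and the closest to ours, is due to Sz\'ekelyhidi \cite{Sz}, who replaced the $T4$ configurations by an explicit $\Lambda$-convex hull. His argument is short if one only asks for $v\in L^\infty_tL^2_x$. To reach $v\in L^\infty$ he computes the hull of a truncated constraint set, which is given by five inequalities. He then finds uniformly long segments in it by a case analysis and a transversality argument at its boundary. These inequalities, or their analogues for two viscosities, are also the source of bounded velocities in \cite{CFM,Mengual,LM}.

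Our observation is that it suffices to constrain the velocity of one of the two fluids. Think of a state with $|\rho|<1$ as a mixture of a heavy fluid ($\rho=1$) and a light one ($\rho=-1$), and let $w$ be the mean velocity of the heavy one. We only use waves that travel with velocity $w$. They leave $w$ unchanged, so a bound on $w$ costs nothing, and it implies a bound on $v$. The whole geometric part of the proof is then reduced to choosing the point of a circle nearest to a given point inside it (Lemma~\ref{segment}).

The quantity $w$ already occurs in \cite[Section 4]{CFG}, and directions that preserve the velocity of one fluid occur in the case analysis of \cite{Sz}. What is new is the choice of a set in which one such direction works at every state; see Remark~\ref{comparison}. The other steps are standard, and we prove them in full.

Section 2 describes the scheme and fixes notation. Section 3 contains the plane waves and Section 4 the geometry. The theorem is stated and proved in Section 5.

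\section{Strategy and notation}

The scheme is that of \cite{DS,CFG}, which goes back to Tartar \cite{Tartar}.

\textbf{Linear system:} Since $\nabla\cdot v=0$, the first equation in \eqref{IPM} may be written as $\partial_t\rho+\nabla\cdot q=0$ with $q=(1+\rho)v$. We treat $q$ as an independent unknown and call $z=(\rho,v,q)\in\R\times\R^2\times\R^2$ a state.

\textbf{Relaxed constraint:} We replace the condition $q=(1+\rho)v$ by $z\in\U$, where $\U$ is a bounded open set on which $|q-(1+\rho)v|\le1-\rho^2$.

\textbf{Iteration:} Starting from a constant state, we add localized waves that keep $z$ in $\U$ and drive $1-\rho^2$ to zero.

\smallskip
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$, and $\partial_i$ for $\partial_{x_i}$. A \emph{box} is a product of three closed intervals contained in $[0,2\pi]^2\times[0,T]$. Finally,
\[
B=\bigl\{b\in\R^2:\ |b+(0,\tfrac12)|<\tfrac12\bigr\}.
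\]
Note that $|b|<1$ for $b\in B$.

\section{The linear system}

\subsection{Compactly supported solutions}

Let $\W$ be the vector space of all $z=(\rho,v,q)\in C_c^\infty(\Omega;\R^5)$ that satisfy
\begin{equation}\label{linear}
\partial_t\rho+\nabla\cdot q=0,\qquad \nabla\cdot v=0,\qquad v=-\nabla p-(0,\rho)
\end{equation}
for some $p\in C_c^\infty(\Omega)$, with $z$ and $p$ of zero mean over $\Tp^2$ at each time. Since $v$ is orthogonal to $\nabla p$, every element of $\W$ satisfies
\begin{equation}\label{energy}
\|v\|^2+\|\nabla p\|^2=\|\rho\|^2.
\end{equation}

\subsection{Localized plane waves}

We shall oscillate in the directions
\[
\Lambda=\{(1,m,w):\ m\in\partial B,\ w\in\R^2\}.
\]
The potential in the next proof is a special case of the one in \cite[Section 3]{CFG}.

\begin{lemma}\label{wave}
Let $\bar z=(1,m,w)\in\Lambda$, and let $a$ be a smooth function with compact support in the interior of a box $Q$. There are a unit vector $\xi\in\R^2$ and functions $\tilde z_N\in\W$, supported in $Q$, such that
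\[
\tilde z_N(x,t)=a(x,t)\cos\bigl(N\xi\cdot(x-tw)\bigr)\,\bar z+O(1/N)
\]
uniformly in $Q$ as $N\to\infty$.
\end{lemma}

\begin{proof}
For $\xi=(\cos\alpha,\sin\alpha)$ we have
\[
(\xi_1\xi_2,-\xi_1^2)=(0,-\tfrac12)+\tfrac12(\sin2\alpha,-\cos2\alpha),
\]
so we can choose $\xi$ with $m=(\xi_1\xi_2,-\xi_1^2)$. Let $\psi=-N^{-2}a\cos(N\xi\cdot(x-tw))$ in $Q$, extended by zero to $\Omega$. With $D=\partial_t+w\cdot\nabla$, define $\tilde z_N=(\rho,v,q)$ and $p$ by
\[
\rho=\Delta\psi,\quad v=(\partial_1\partial_2\psi,-\partial_1^2\psi),\quad q=w\Delta\psi-\nabla D\psi,\quad p=-\partial_2\psi.
\]
Then $\partial_t\rho+\nabla\cdot q=D\Delta\psi-\Delta D\psi=0$, and the other two equations in \eqref{linear} are immediate. All components are sums of spatial derivatives and so have zero mean. Hence $\tilde z_N\in\W$. The expansion follows from
\[
\partial_i\partial_j\psi=\xi_i\xi_j\,a\cos\bigl(N\xi\cdot(x-tw)\bigr)+O(1/N),\qquad \nabla D\psi=O(1/N),
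\]
where the second estimate holds because $D$ annihilates $\xi\cdot(x-tw)$.
\end{proof}

\section{The geometric construction}

\begin{Def}
Let $Z(\rho,w,d)=\bigl(\rho,\ w-(1-\rho)d,\ (1+\rho)w\bigr)$ and
\[
\U=\{Z(\rho,w,d):\ |\rho|<1,\ w\in B,\ d\in B\}.
\]
\end{Def}

The set $\U$ is open, because $w=q/(1+\rho)$ and $d=(w-v)/(1-\rho)$ are continuous functions of the state $(\rho,v,q)$ when $|\rho|<1$. It contains $(0,0,c)=Z(0,c,c)$ for every $c\in B$. Since $q-(1+\rho)v=(1-\rho^2)d$, every state in $\U$ satisfies
\begin{equation}\label{bounds}
|\rho|<1,\qquad |v|\le3,\qquad |q|\le2,\qquad |q-(1+\rho)v|\le1-\rho^2.
\end{equation}

\begin{lemma}\label{segment}
For every $z=(\rho,v,q)\in\U$ there is $\bar z\in\Lambda$ such that $z+s\bar z\in\U$ whenever $|s|\le\frac14(1-\rho^2)$.
\end{lemma}

\begin{proof}
Write $z=Z(\rho,w,d)$. Let $m$ be a point of $\partial B$ nearest to $d$, and take $\bar z=(1,m,w)$. The bound on $s$ gives $|s|<\frac12\min(1-\rho,1+\rho)$, so $|\rho+s|<1$ and $|s|<1-\rho-s$. Put
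\[
d_s=d+\frac{s}{1-\rho-s}\,(d-m).
\]
Then $|d_s-d|<|d-m|=\operatorname{dist}(d,\partial B)$, so $d_s\in B$. Moreover $(1-\rho-s)d_s=(1-\rho)d-sm$, and therefore
\[
z+s\bar z=Z(\rho+s,w,d_s)\in\U.\qedhere
\]
\end{proof}

\begin{remark}\label{comparison}
This remark is only for comparison. In the variables $u=2v+(0,\rho)$ and $M=q-v+(0,\frac12)$, the bounded hull in \cite[Section 2]{Sz} is given, for $\gamma>1$, by
\begin{gather*}
|\rho|\le1,\qquad |M-\tfrac12\rho u|\le\tfrac12(1-\rho^2),\qquad |M+\tfrac12u|\le\tfrac\gamma2(1+\rho),\\
|M-\tfrac12u|\le\tfrac\gamma2(1-\rho),\qquad |u|^2\le\gamma^2-(1-\rho^2).
\end{gather*}
Our set $\U$ is defined by the strict form of the first line, with $\gamma=1$. Thus the second line is not needed for boundedness, and discarding it removes the case analysis.
\end{remark}

\section{From segments to weak solutions}

\begin{Def}[Subsolutions]
For $c\in B$, let $X_c$ be the set of functions $z\in(0,0,c)+\W$ that take all their values in $\U$.
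\end{Def}

The constant $(0,0,c)$ belongs to $X_c$. Every $z\in X_c$ equals this constant near $t=0$ and $t=T$, so we regard it as a smooth map from $\Tp^2\times[0,T]$ to $\U$.

\begin{lemma}[Perturbation]\label{perturbation}
For every $z=(\rho,v,q)\in X_c$ there is a sequence $z^N=(\rho^N,v^N,q^N)\in X_c$ such that
\[
\rho^N\rightharpoonup\rho\ \text{ in }L^2(\Omega),\qquad \lim_{N\to\infty}\|\rho^N-\rho\|\ge\tfrac18\|1-\rho^2\|.
\]
\end{lemma}

\begin{proof}
Let $A=\frac14(1-\rho^2)$ and write $y=(x,t)$. For $\bar z\in\Lambda$ the set
\[
O(\bar z)=\{y:\ z(y)+sA(y)\bar z\in\U\ \text{ for all }|s|\le1\}
\]
is relatively open in $[0,2\pi]^2\times[0,T]$. By Lemma~\ref{segment} these sets form a cover. A grid finer than a Lebesgue number of the cover divides $[0,2\pi]^2\times[0,T]$ into finitely many boxes $Q_j$ with disjoint interiors, each contained in some $O(\bar z_j)$. Then
\[
C_j=\{z(y)+sA(y)\bar z_j:\ y\in Q_j,\ |s|\le1\}
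\]
is a compact subset of $\U$.

Choose smooth cutoffs $0\le\chi_j\le1$, compactly supported in the interior of $Q_j$, with $\int\chi_j^2A^2\ge\frac12\int_{Q_j}A^2$. Let $\tilde z_{j,N}$ be the waves of Lemma~\ref{wave} with direction $\bar z_j$ and amplitude $a=\chi_jA$, and put $z^N=z+\sum_j\tilde z_{j,N}$. On $Q_j$ the values of $z^N$ lie within $O(1/N)$ of $C_j$. Hence $z^N\in X_c$ for all large $N$. By the Riemann--Lebesgue lemma and the identity $2\cos^2\theta=1+\cos2\theta$, we have $\rho^N\rightharpoonup\rho$ and
\[
\lim_{N\to\infty}\|\rho^N-\rho\|^2=\frac12\sum_j\int\chi_j^2A^2\ge\frac14\|A\|^2=\frac1{64}\|1-\rho^2\|^2.\qedhere
\]
\end{proof}

We now iterate, making each increment almost orthogonal to the earlier iterates. This is a Hilbert space version of the usual argument by controlled weak convergence; compare \cite{MS} and \cite[Section 5]{DS}.

\begin{theorem}\label{main}
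Let $T>0$. For every $c\in B$ the system \eqref{IPM} has a weak solution $(\rho,v)$ with $\rho_0=0$ such that $|\rho|=1$ and $|v|\le3$ a.e.\ in $\Omega$, and
\begin{equation}\label{flux}
\frac1{(2\pi)^2}\int_{\Tp^2}\rho v\,dx=c\qquad\text{for a.e. }t\in(0,T).
\end{equation}
In particular, there are infinitely many nontrivial weak solutions in $L^\infty(\Tp^2\times[0,T])$ with zero initial density.
\end{theorem}

\begin{proof}
Let $z_0=(0,0,c)$. Given $z_0,\dots,z_k\in X_c$, with $z_j=(\rho_j,v_j,q_j)$, apply Lemma~\ref{perturbation} to $z_k$. Since $\|1-\rho_k^2\|>0$, a sufficiently large $N$ gives $z_{k+1}\in X_c$ with
\begin{gather}
\|\rho_{k+1}-\rho_k\|\ge\tfrac19\|1-\rho_k^2\|,\label{gain}\\
|\langle\rho_{k+1}-\rho_k,\rho_j\rangle|\le2^{-k}\qquad\text{for }0\le j\le k.\label{orth}
\end{gather}
For $l>j$, summing \eqref{orth} over $j\le k<l$ gives $|\langle\rho_l-\rho_j,\rho_j\rangle|\le2^{1-j}$. Hence
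\begin{equation}\label{cauchy}
0\le\|\rho_l-\rho_j\|^2\le\|\rho_l\|^2-\|\rho_j\|^2+2^{2-j}.
\end{equation}
This implies $\liminf_l\|\rho_l\|\ge\limsup_j\|\rho_j\|$, so the bounded sequence $\|\rho_k\|$ converges. By \eqref{cauchy} again, $\rho_k$ converges in $L^2(\Omega)$ to some $\rho$.

Let $p_k$ be the pressure of $z_k$, of zero mean. Apply \eqref{energy} to $z_l-z_j\in\W$ and use the Poincar\'e inequality. We obtain $v_k\to v$ in $L^2(\Omega)$ and $p_k\to p$ in $L^2(0,T;H^1(\Tp^2))$. The limits satisfy $\nabla\cdot v=0$ and Darcy's law, and $|v|\le3$ by \eqref{bounds}.

By \eqref{gain}, $\|1-\rho_k^2\|\to0$. Thus $|\rho|=1$ a.e., and \eqref{bounds} gives
\[
q_k-v_k\to\rho v\qquad\text{in }L^2(\Omega).
\]
Since $z_k$ solves \eqref{linear} and $\rho_k$ vanishes at $t=0$ and $t=T$,
\[
\int_\Omega\bigl(\rho_k\,\partial_t\varphi+(q_k-v_k)\cdot\nabla\varphi\bigr)\,dxdt=0
\]
for every $\varphi\in C^\infty(\Tp^2\times[0,T])$. Letting $k\to\infty$ we get \eqref{weak} with $\rho_0=0$. Finally, $q_k-v_k$ has mean $c$ over $\Tp^2$ at each time, which yields \eqref{flux}. Different values of $c$ therefore give different solutions.
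\end{proof}

\begin{remark}\label{irregularity}
The test functions above need not vanish at $t=0$ or $t=T$. Hence the extension of $(\rho,v)$ by zero is a weak solution on $\Tp^2\times\R$ with compact support in time.

The growth of the Sobolev norms at $t=0$ follows with a rate. From $\rho_k(t)=-\nabla\cdot\int_0^tq_k\,d\tau$ and $|q_k|\le2$ we get $\|\rho(t)\|_{H^{-1}}\le4\pi t$ for a.e.\ $t$, while $\|\rho(t)\|_{L^2}=2\pi$. The interpolation inequality $\|f\|_{L^2}^{1+s}\le\|f\|_{H^s}\|f\|_{H^{-1}}^s$ then gives, for every $s>0$,
\[
\|\rho(t)\|_{H^s}\ge2\pi\,(2t)^{-s}\qquad\text{for a.e. }t\in(0,T),
\]
where the left-hand side may be infinite.
\end{remark}

\end{document}
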